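\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\cA{{\cal A}}
\def\cE{{\cal E}}

\begin{document}

\title{Coordinate Independence of Quantum-Mechanical Path Integrals\\ under Velocity-Dependent Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that partial integration, the equation of motion, and Veltman's rule, applied in one time dimension to complete sums of Wick contractions, define a unique finite perturbation expansion for an oscillator with arbitrary local interactions. The expansion is invariant to all orders under every local transformation of the coordinate, with any number of time derivatives. It reproduces Schr\"odinger theory for all symmetric potentials, and no invariant definition can do so for a single asymmetric potential in addition. The obstruction is an anomaly of definite sign, whose compensating Jacobian is given to all orders by the Korteweg--de Vries hierarchy. For several coordinates with incommensurate frequencies, we determine which reflection symmetries exclude the anomaly.
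\end{abstract}

\maketitle

\section{Introduction}

In Refs.~\cite{KC1,KC2,KC3}, Kleinert and Chervyakov have investigated whether a perturbatively defined path integral keeps its value under a change of coordinates $x=f(q)$. In Ref.~\cite{KC3} they verified this up to three loops for a harmonic oscillator and an odd function $f$. Their tools were partial integration, the equation of motion, and Veltman's rule $\delta(0)=0$ \cite{HV}, all applied in $D$ dimensions with $D\to1$ at the end. In Ref.~\cite{KC4} they reached the same three-loop result strictly in one dimension, and stated that the procedure extends to higher loops. Later they found that unrestricted one-dimensional partial integrations of single diagrams conflict with coordinate independence, and returned to the $D$-dimensional bookkeeping \cite{KC5}.

Dimensional regularization has also been applied to curved spaces, where it needs only a covariant counterterm \cite{BCN}. Invariance to all orders was proved by Johnson-Freyd \cite{JF} for volume-preserving changes of coordinates, his result being formal whenever ultraviolet divergences remain. None of these transformations contains time derivatives. Transformations with derivatives are common in effective field theory, where the equivalence theorem guarantees invariance to all orders in $D$ dimensions \cite{Arzt,CPV}. As we shall see, that theorem does not assign a definite value to a one-dimensional action.

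The purpose of this note is to settle the problem for all local transformations and all orders, without extra dimensions. The one-dimensional rules turn out to be contradictory for single diagrams, but consistent and complete for the sum of all diagrams with given vertices. The resulting path integral is finite and invariant. We also find its exact range of agreement with Schr\"odinger theory, and prove that this range cannot be enlarged.

\section{Problem with Velocity-Dependent Transformations}
\label{problem}

We set $\hbar=1$ until Sec.~\ref{jac}. The euclidean Lagrangian $L_0=(\dot q^2+\omega^2q^2)/2$, with $\omega>0$, has the correlation function
\begin{equation}
\Delta(\tau)=\frac{1}{2\omega}e^{-\omega|\tau|},\qquad \ddot\Delta=\omega^2\Delta-\delta .
\label{Delta}
\end{equation}
Veltman's rule sets $\delta$ and its derivatives equal to zero at the origin. Together with $\dot\Delta(0)=0$, it gives $\langle q\dot q\rangle=0$ and $\langle\dot q^2\rangle=-\omega^2\Delta(0)$.

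Take an oscillator with the interaction $\lambda x^4$, and substitute $x=q+gq\dot q^2$. To first order in $g$, and after a partial integration, the interaction becomes
\begin{equation}
\lambda q^4+g\left(\tfrac13\dot q^4+\omega^2q^2\dot q^2+4\lambda q^4\dot q^2\right).
\label{example}
\end{equation}
The term of order $g\lambda$ in the ground state energy ought to vanish. The Wick contractions yield for its coefficient
\begin{equation}
-12\omega^2\Delta^3(0)+12\omega^2\Delta^2(0)\int d\tau\,(\dot\Delta^2+\omega^2\Delta^2)
-8\int d\tau\,(\dot\Delta^4+3\omega^2\Delta^2\dot\Delta^2).
\label{defect}
\end{equation}
The first two terms cancel. The last integral converges to $1/8\omega$, leaving the defect $-g\lambda/\omega$. The extension $\dot q^2\to(\partial_\mu q)^2$ of (\ref{example}) has the same limit at $D=1$. This does not contradict the equivalence theorem, because the partial integration leading to $\dot q^4$ is possible only in one dimension. It shows that two extensions of the same one-dimensional action give different energies.

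The one-dimensional rules of Ref.~\cite{KC4} remove the defect. They lead to
\begin{equation}
\int d\tau\,\dot\Delta^4=-3\int d\tau\,\Delta\dot\Delta^2\ddot\Delta
=-3\omega^2\int d\tau\,\Delta^2\dot\Delta^2=-\frac{3}{32\omega},
\label{KCrule}
\end{equation}
in place of the ordinary value $1/32\omega$. These rules cannot, however, be imposed on every diagram. Let $B=\omega\Delta-\dot\Delta$, and let $C$ be the convolution of $B$ with itself. Then $\dot B=\delta-\omega B$, $B(0)=1/2$, and $\dot C=B-\omega C$. The integrals
\[
J_m=\int d\tau\,B^m(\tau)B^m(-\tau)=\int d\tau\,(\omega^2\Delta^2-\dot\Delta^2)^m
\]
have the values $J_1=C(0)=0$ and, by (\ref{KCrule}), $J_2=-1/8\omega$. But the same rules demand
\begin{equation}
0=\int d\tau\,\frac{d}{d\tau}\left[B^2(\tau)B(-\tau)C(-\tau)\right]=\frac14J_1-J_2 .
\label{contra}
\end{equation}
This contradiction arises in a three-loop diagram whose vertices have four, four, and two legs. Reflection symmetry alone therefore does not save the rules for single diagrams.

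\section{Model System}

A {\em vertex\/} is a real polynomial in $q,\dot q,\ddot q,\dots$. We write $O\simeq O'$ if two vertices differ by a total derivative $\dot P$. We consider all actions and all {\em local transformations\/} of the form
\begin{equation}
\cA=\int d\tau\,(L_0+O),\quad O=\sum_{n\ge1}g^nO_n,\qquad
x=f[q]=q+\sum_{n\ge1}g^nX_n,
\label{class}
\end{equation}
with arbitrary vertices $O_n$ and $X_n$. All series are formal. There may be several couplings, in which case the order means the total degree. The transformations can be inverted by iteration and form a group. The transformed action is denoted by $\cA\circ f$, and is called {\em equivalent\/} to $\cA$.

An infinitesimal transformation $\delta q=X$ acts as
\begin{equation}
\delta_XO=\sum_{k\ge0}X^{(k)}\frac{\partial O}{\partial q^{(k)}},\qquad
\delta_XL_0\simeq X\cE,\qquad \cE\equiv-\ddot q+\omega^2q .
\label{var}
\end{equation}
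The logarithm of the formal Jacobian of $f$ is a sum of terms proportional to $\delta^{(k)}(0)$, and vanishes by Veltman's rule.

If $O$ contains no derivatives, we speak of a {\em potential model\/} $\cA_V$, with $V=V_\omega+O(q)$ and $V_\omega=\omega^2q^2/2$. Its Feynman integrals converge, and add up to the Rayleigh--Schr\"odinger series $E_0[V]$ for the ground state energy. We call $V$ {\em symmetric\/} if it becomes even after a translation of $q$.

\section{Expansion Terms of Free Energy and Their Rules}
\label{rules}

The free energy at zero temperature has the expansion
\begin{equation}
F[\cA]=\frac\omega2+\sum_{m\ge1}\frac{(-1)^{m-1}}{m!}\,W(\underbrace{O,\dots,O}_{m}),
\label{F}
\end{equation}
where the {\em Wick sum\/}
\begin{equation}
W(O_1,\dots,O_m)=\int d\tau_2\cdots d\tau_m\,\langle O_1(0)O_2(\tau_2)\cdots O_m(\tau_m)\rangle_c
\label{W}
\end{equation}
collects all connected diagrams with the given vertices. In general, the right-hand side contains undefined products of distributions. We therefore treat the Wick sums as unknown real numbers, linear and symmetric in their arguments, and subject them to three rules.

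\medskip
\noindent I. {\em Partial integration:\/} $W(\dot P,O_2,\dots,O_m)=0$.

\smallskip
\noindent II. {\em Equation of motion with Veltman's rule:\/} $W(X\cE)=0$, and for $m\ge2$
\begin{equation}
W(X\cE,O_2,\dots,O_m)=\sum_{j=2}^mW(O_2,\dots,\delta_XO_j,\dots,O_m).
\label{II}
\end{equation}

\noindent III. {\em Regular integrals:\/} if all vertices are polynomials in $q^2$, then $W$ has its ordinary value (\ref{W}).

\medskip
Rule II expresses $\langle\cE(\tau)q(\tau')\rangle=\delta(\tau-\tau')$, with the contractions inside the first vertex set to zero. In field theory, relations of this type are known as the master Ward identity \cite{DF}. Since $P$ and $X$ are arbitrary, the rules are strongly overdetermined. We shall prove the following.

\medskip
\noindent(A) {\em Rules I--III have exactly one solution. Its free energy satisfies $F[\cA\circ f]=F[\cA]$ to all orders, for all actions and transformations (\ref{class}).}

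\smallskip
\noindent(B) {\em For a potential model with one coupling $g$, $F[\cA_V]=E_0[V]$ holds if and only if $V$ is symmetric. Otherwise the leading coefficient of $E_0[V]-F[\cA_V]$ is positive. No invariant definition of the path integral gives $E_0[V]$ for all symmetric potentials and for an asymmetric one.}

\medskip
The exact correction for asymmetric potentials is found in Sec.~\ref{jac}, and several coordinates are treated in Sec.~\ref{several}.

\section{Reduction of Vertices}
\label{reduction}

Every vertex can be decomposed as
\begin{equation}
O\simeq U(q)+X\cE,\qquad U\ \mbox{an even polynomial}.
\label{red}
\end{equation}
To see this, we first eliminate all higher derivatives by means of $q^{(k+2)}=\omega^2q^{(k)}-\cE^{(k)}$ and $Y\cE^{(k)}\simeq(-1)^kY^{(k)}\cE$. A polynomial in $q$ and $\dot q$ remains. Differentiating $q^{a+1}\dot q^{\,b-1}$ gives, for $b\ge1$,
\begin{equation}
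q^a\dot q^{\,b}\simeq\frac{b-1}{a+1}\,q^{a+1}\dot q^{\,b-2}(\cE-\omega^2q),
\label{step}
\end{equation}
where the right-hand side is zero for $b=1$. Repeated use of (\ref{step}) leaves only powers of $q$. In particular, it reduces $q\dot q^{2k}$ to a nonzero multiple of $q^{2k+1}$. On the other hand, differentiating $\dot q^{2k+1}$ gives
\begin{equation}
\omega^2q\dot q^{2k}\simeq\dot q^{2k}\cE .
\label{odd}
\end{equation}
Thus the odd powers drop out, which proves (\ref{red}). The elimination of derivative couplings is standard \cite{Arzt}, whereas the last step is special to one dimension.

By (\ref{red}) and Rules I and II, each argument of $W$ can be replaced by an even polynomial, at the cost of Wick sums with fewer arguments. Induction on $m$ shows that the rules have at most one solution, and that finitely many steps lead to convergent integrals.

For $m=1$ the solution is given by Wick's theorem with the equal-time contractions of Sec.~\ref{problem}. Indeed, all these contractions vanish for $\cE$, and $\langle\dot Y Z\rangle+\langle Y\dot Z\rangle=0$ for $Y,Z$ linear in $q$ and its derivatives. Hence Wick's theorem obeys all three rules.

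As an example with $m=2$, Eq.~(\ref{step}) yields $\dot q^4\simeq\omega^4q^4+(3q\dot q^2-\omega^2q^3)\cE$, so that
\begin{equation}
W(\dot q^4,q^4)=\omega^4W(q^4,q^4)+W(12q^4\dot q^2-4\omega^2q^6)
=\frac{21}{4\omega}-\frac{12}{\omega}=-\frac{27}{4\omega}.
\label{ex2}
\end{equation}
Ordinary integration gives $-15/4\omega$. The difference is exactly the replacement (\ref{KCrule}), and cancels the defect (\ref{defect}). Invariance thus forces us to change the value of a convergent diagram with derivative couplings.

\section{Invariance to All Orders}
\label{invariance}

It remains to show that different reductions never lead to different values. We do this by bringing the entire action to a normal form, and proving that this form is unique.

Suppose the interaction is an even polynomial in $q$ below order $g^n$, and decompose its next term as $O_n\simeq U_n+X_n\cE$. By (\ref{var}), the substitution $q\to q-g^nX_n$ removes $X_n\cE$, and otherwise changes only higher orders. Proceeding in this way, we obtain a local transformation with
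\begin{equation}
\cA\circ f=\cA_{V_\cA},\qquad V_\cA(-q)=V_\cA(q).
\label{normal}
\end{equation}

To prove that $V_\cA$ is unique, we construct a classical invariant, adapting Percival's variational principle \cite{Percival} to Lagrangians $L=L_0+O$ with higher derivatives. Insert into $L$ the expansion $q=\sum_{k\in\mathbb Z}c_kz^k$ with $z=e^{\nu\tau}$, so that $d/d\tau=\nu z\partial_z$. Here $\nu$ and $c_k$ are power series in $g$, with only finitely many $c_k$ occurring at each order. For a fixed number $I>0$, define
\begin{equation}
S(c,\nu)=\nu I+[L]_0,
\label{S}
\end{equation}
where $[\,\cdot\,]_0$ is the coefficient of $z^0$. Total derivatives do not contribute. For $g=0$ we have
\begin{equation}
S=\nu I+\tfrac12\omega^2c_0^2+\sum_{k\ge1}(\omega^2-k^2\nu^2)\,c_kc_{-k},
\label{S0}
\end{equation}
which is stationary at
\begin{equation}
\nu=\omega,\qquad c_1=c_{-1}=c\equiv\sqrt{I/2\omega},\qquad c_k=0\ \ (k\ne\pm1).
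\label{point}
\end{equation}

On the slice $c_1=c_{-1}$, the matrix of second derivatives at this point is invertible. It has the entry $\omega^2$ for $c_0$, the off-diagonal entries $\omega^2(1-k^2)$ for each pair $c_{\pm k}$ with $k\ge2$, and a block of determinant $-16\omega^2c^2$ for $(c,\nu)$. Hence (\ref{point}) extends uniquely, order by order in $g$, to a stationary point on the slice.

The function $S$ is invariant under $c_k\to\sigma^kc_k$, so that $\sum_kkc_k\,\partial S/\partial c_k=0$. At our stationary point this identity reads $\partial S/\partial c_1=\partial S/\partial c_{-1}$, while the sum of the two derivatives vanishes. The point is therefore stationary without restriction. Conversely, any stationary point starting out like (\ref{point}) can be moved into the slice with $\sigma=1+{\cal O}(g)$. All such points consequently have the same value of $S$, which we call $h_\cA(I)$.

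A local transformation acts on the variables of $S$ as the invertible substitution $(q,\nu)\to(f[q],\nu)$, which is the identity at $g=0$. It maps stationary points to stationary points, and thus
\begin{equation}
h_{\cA\circ f}(I)=h_\cA(I).
\label{hinv}
\end{equation}

Now let two even potentials differ first by $g^n\sum_ku_kq^{2k}$. By stationarity, the leading difference of their invariants is found by evaluating this term at (\ref{point}). It equals
\begin{equation}
g^n\sum_ku_k\binom{2k}{k}\left(\frac{I}{2\omega}\right)^k ,
\label{dh}
\end{equation}
which does not vanish identically in $I$. Different even potentials are therefore inequivalent. So $V_\cA$ is unique, and $V_{\cA\circ f}=V_\cA$. We may now define the invariant free energy
\begin{equation}
F[\cA]=E_0[V_\cA].
\label{def}
\end{equation}

This expression has the form (\ref{F}). To check it, choose $U$ and $X$ in (\ref{red}) to be linear in $O$, and perform the construction (\ref{normal}) for $L_0+sO$ in powers of an auxiliary parameter $s$. The coefficient of $s^m$ in the potential, and hence in $E_0$, is a homogeneous polynomial of degree $m$ in $O$. It defines a symmetric multilinear form $W$. For $O$ as in (\ref{class}) we may put $s=1$, and the resulting even potential is $V_\cA$ by uniqueness.

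Rule I holds because (\ref{def}) depends only on the action. Rule III holds because an even potential is its own normal form. For Rule II, take $O=\sum_{j=2}^mg_jO_j$ and $x=q+g_1X$. The transformed interaction is
\[
O+g_1(X\cE+\delta_XO)+{\cal O}(g_1^2).
\]
By invariance, the coefficient of $g_1\cdots g_m$ in (\ref{F}) vanishes, and this is precisely Rule II. Statement (A) is proved.

In particular, every local transform of the harmonic oscillator has $V_\cA=V_\omega$, and all expansion terms beyond $\omega/2$ vanish. Three further properties follow.

First, if $\cA$ is invariant under $q\to-q$, Eq.~(\ref{odd}) is never needed, and we never divide by $\omega$. The coefficients of $f$ and $V_\cA$ in (\ref{normal}) are then polynomials in $\omega^2$ and in the coefficients of the vertices. In this sense the prescription is local.

Second, $V_\cA$ does not depend on the temperature. Replacing $E_0$ in (\ref{def}) by the free energy at inverse temperature $\beta$ proves (A) for periodic paths.

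Third, for the vertices $q^{2k}$ and $q^{2k}\dot q^2$ of Ref.~\cite{KC3}, our Wick sums are those of dimensional regularization. Only the case $b=2$ of (\ref{step}) is needed here. It holds in $D$ dimensions with the same coefficients, as do Rules I and II, and the variations with $X\propto q^{2k+1}$ preserve this set of vertices. Both schemes thus follow the same recursion, which ends on integrals without derivatives that are continuous at $D=1$.

\section{Anomaly of Asymmetric Potentials}
\label{anomaly}

We now compare (\ref{def}) with Schr\"odinger theory, using a single coupling $g$. Let $w(u)=\sum_{n\ge1}g^nw_n(u)$ with polynomials $w_n$. The {\em shear\/} $V_t$ of a potential $V$ is defined iteratively by the first of the equations
\begin{equation}
V_t(q)=V\big(q+t\,w(V_t(q))\big),\qquad \partial_tV_t=w(V_t)V_t' ,
\label{shear}
\end{equation}
and the second follows by differentiation. Sheared potentials are known to have equal classical periods \cite{LL}, but in general different spectra \cite{Dorignac,ACMP}. What matters here is that every shear is produced by a local transformation. Define
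\begin{equation}
G=\int_0^{\dot q}dv\;w\!\left(V_t(q)+\frac{v^2-\dot q^2}{2}\right),\qquad
X_t=\frac{\partial G}{\partial\dot q}.
\label{G}
\end{equation}
Differentiation shows that $X_tV_t'+\dot q\,\partial G/\partial q=w(V_t)V_t'$, and hence
\begin{equation}
X_t\,(-\ddot q+V_t')=w(V_t)V_t'-\dot G .
\label{gen}
\end{equation}
This means $\partial_t\cA_{V_t}=\delta_{X_t}\cA_{V_t}$. Let $f_t$ solve $\partial_tf_t=\delta_{X_t}f_t$ with $f_0=q$. Then $\cA_V\circ f_t$ obeys the same equation and initial condition as $\cA_{V_t}$. Since $X_t={\cal O}(g)$, such equations have unique power series solutions, so that
\begin{equation}
\cA_V\circ f_t=\cA_{V_t}.
\label{equiv}
\end{equation}

Every potential is the shear $V_1$ of a unique even potential $V$, with a unique $w$. Indeed, the terms of order $g^n$ in $V$ and $w$ enter $V_1$ at that order as $U_n(q)+\omega^2q\,w_n(V_\omega)$, and this is the decomposition of an arbitrary polynomial into its even and odd parts. By (\ref{equiv}) and (\ref{def}), we have $F[\cA_{V_1}]=E_0[V]$.

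A constant term in $w$ only translates the potential and does not change $E_0$. We may therefore assume $w(0)=0$. Then $V_1$ is symmetric exactly if $w=0$. Otherwise, let $w_n$ be the first nonzero coefficient of $w$, which is a nonconstant polynomial. From (\ref{shear}) we obtain
\[
V_t=V+t\,w(V)V'+\frac{t^2}{2}\left[w^2(V)V'\right]'+\dots .
\]
Since $V_{-t}(q)=V_t(-q)$, the energy $E_0[V_t]$ is even in $t$. It follows that
\begin{equation}
E_0[V_1]-E_0[V]=g^{2n}\varepsilon+{\cal O}(g^{2n+1}),
\label{shift}
\end{equation}
where $\varepsilon$ may be calculated with $V$ replaced by $V_\omega$.

Put $u=w_n(V_\omega)$, and let $\varphi$ be the odd polynomial solving
\begin{equation}
-\tfrac12\varphi''+\omega q\varphi'=\omega^2q\,u .
\label{phi}
\end{equation}
Second-order perturbation theory gives $\varepsilon=\frac12\langle(\omega^2qu^2)'\rangle-\langle\omega^2qu\,\varphi\rangle$. The averages are taken with the weight $e^{-\omega q^2}$, and satisfy $\langle Y'\rangle=2\omega\langle qY\rangle$. Using this relation and (\ref{phi}), we find $\langle\omega^2qu\,\varphi\rangle=\frac12\langle\varphi'^2\rangle$ and
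\[
\tfrac12\langle(\omega^2qu^2)'\rangle
=\frac1\omega\left\langle\left(\omega q\varphi'-\tfrac12\varphi''\right)^2\right\rangle
=\tfrac12\langle\varphi'^2\rangle+\frac{1}{4\omega}\langle\varphi''^2\rangle .
\]
Therefore
\begin{equation}
\varepsilon=\frac{1}{4\omega}\langle\varphi''^2\rangle>0 ,
\label{eps}
\end{equation}
because $\varphi''=0$ would make $u$ constant. The sign is that of the rearrangement inequality for ground state energies \cite{LiebLoss}.

An invariant definition must give the equivalent actions $\cA_V$ and $\cA_{V_1}$ the same energy. By (\ref{shift}) and (\ref{eps}), it cannot agree with Schr\"odinger theory for both. This proves (B). The argument involves only convergent integrals without derivatives, so no rule for products of distributions can circumvent it.

The simplest example has $V=V_\omega$ and $w(u)=gu$. The transformation
\begin{equation}
x=q+g\left(\tfrac12\omega^2q^2-\dot q^2\right)+{\cal O}(g^2)
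\label{simple}
\end{equation}
carries the harmonic oscillator into the potential model
\begin{equation}
V_1=\tfrac12\omega^2q^2+\tfrac12g\omega^4q^3+\tfrac58g^2\omega^6q^4+\dots .
\label{V1}
\end{equation}
The quartic term shifts the energy by $15g^2\omega^4/32$, and the cubic term by $-11g^2\omega^4/32$. Their sum $g^2\omega^4/8$ agrees with (\ref{eps}), where now $\varphi''=\omega^3q$.

\section{Exact Jacobian}
\label{jac}

Between asymmetric potential models, agreement with Schr\"odinger theory requires a finite Jacobian action, which Veltman's rule misses. It can be given to all orders. We restore $\hbar$, so that the Hamiltonian is $-\hbar^2\partial_q^2/2+V$, and define
\begin{equation}
K=V\partial_q+\tfrac12V'-\frac{\hbar^2}{8}\partial_q^3,\qquad
R_0=1,\qquad R_{k+1}'=\frac{2k+2}{2k+1}\,KR_k .
\label{lenard}
\end{equation}
This is the recursion of the Korteweg--de Vries hierarchy. It is known to have solutions $R_k[V]=V^k+{\cal O}(\hbar^2)$ which are polynomials in $\hbar^2$, $V$, and the derivatives of $V$ \cite{GD}. The first two are $R_1=V$ and $R_2=V^2-\hbar^2V''/6$.

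Let $V$ now be any potential, and write $w(u)=\sum_kb_ku^k$. We solve, order by order in $g$,
\begin{equation}
\partial_t\hat V_t=\sum_k\frac{b_k}{k+1}\,R_{k+1}'[\hat V_t],\qquad \hat V_0=V .
\label{kdv}
\end{equation}
For $\hbar=0$ this is the shear (\ref{shear}). Hence
\begin{equation}
\cA_J=\int d\tau\,\big[\hat V_1(q)-V_1(q)\big]
\label{AJ}
\end{equation}
is of order $\hbar^2$, and is polynomial in $q$, $\omega^2$, and $\hbar^2$ at each order in $g$. By (\ref{equiv}), we have $\cA_V\circ f_1+\cA_J=\cA_{\hat V_1}$.

This corrected action has exactly the energy levels of $\cA_V$, since the flow (\ref{kdv}) is isospectral \cite{Lax}. In perturbation theory the proof is short. At each order, a normalized eigenfunction $\psi$ with energy $E$ is a polynomial times a Gaussian, and the Schr\"odinger equation implies $K\rho=E\rho'$ for $\rho=\psi^2$. As $K$ is antisymmetric,
\[
\int dq\,\rho\,KR_k=-E\int dq\,\rho'R_k=E\int dq\,\rho\,R_k' .
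\]
Starting from $R_0'=0$, we find by (\ref{lenard}) that $\int dq\,\rho R_k'=0$ for all $k$. Thus $\partial_tE=\int dq\,\rho\,\partial_t\hat V_t=0$.

Any two equivalent potentials are shears of the same even potential. By (\ref{shear}), the functions $w$ of successive shears add, so the two potentials are shears of each other. Formula (\ref{AJ}) therefore covers all equivalent pairs.

For $w(u)=gu$, Eq.~(\ref{kdv}) is the Korteweg--de Vries equation
\begin{equation}
\partial_t\hat V=g\left(\hat V\hat V'-\frac{\hbar^2}{12}\hat V'''\right).
\end{equation}
In the example (\ref{V1}), its last term yields $\hat V_1-V_1=-g^2\hbar^2\omega^4/8+\dots$, which cancels the anomaly found above. Deformations with fixed periods have been studied before as a classical analog of isospectral ones \cite{EKK}. Here the difference between the two appears as the Jacobian of a local change of variables in the path integral.

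\section{Several Coordinates}
\label{several}

Let $L_0=\frac12\sum_{i=1}^n(\dot q_i^2+\omega_i^2q_i^2)$, with frequencies that are linearly independent over the integers. Rule II is imposed for each $\cE_i=-\ddot q_i+\omega_i^2q_i$, and Rule III for polynomials in $q_1^2,\dots,q_n^2$. Then (A) remains true. Two steps of its proof must be adapted.

For the reduction (\ref{red}), eliminate the higher derivatives as before, and use the variables $a_i^\pm=\omega_iq_i\pm\dot q_i$. A monomial $M=\prod_i(a_i^+)^{\alpha_i}(a_i^-)^{\beta_i}$ satisfies
\begin{equation}
\dot M=\Omega M-\sum_i\frac{\partial M}{\partial\dot q_i}\,\cE_i,\qquad
\Omega=\sum_i(\alpha_i-\beta_i)\,\omega_i .
\label{Mdot}
\end{equation}
Unless $\alpha=\beta$, we have $\Omega\ne0$, and $M$ drops out. The same argument reduces $\prod_iq_i^{2k_i}$ to a nonzero multiple of $\prod_i(a_i^+a_i^-)^{k_i}$. So (\ref{red}) holds with $U$ even in each coordinate.

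For the invariant (\ref{S}), use $n$ variables $z_j=e^{\nu_j\tau}$ and the term $\sum_j\nu_jI_j$. The coefficient $c_{i,k}$ of $q_i$, with $k\in\mathbb Z^n$, enters the quadratic part with the factor $\omega_i^2-(k\cdot\nu)^2$. At $\nu=\omega$ this vanishes only if $\pm k$ is the $i$th unit vector. On the slice where the two exceptional coefficients of each $q_i$ are equal, the second derivatives are again invertible, and the $n$ scalings of the $z_j$ supply the remaining equations. Each term of (\ref{dh}) becomes a product over the coordinates. The rest of the proof of (A) is unchanged.

The symmetry in Rule III cannot be weakened. Let $\Gamma$ be a group of sign changes $q_i\to\pm q_i$, and admit only actions and transformations which respect $\Gamma$.

\medskip
\noindent(C) {\em An invariant definition of the free energy which agrees with Schr\"odinger theory for all $\Gamma$-symmetric potentials exists if and only if $\Gamma$ contains all $2^n$ sign changes.}

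\medskip
Existence for the full group has just been shown. For any $\Gamma$, we can average (\ref{red}) over the group, so that the transformation in (\ref{normal}) respects $\Gamma$. A definition with the stated properties must therefore coincide with (\ref{def}).

If $\Gamma$ is a proper subgroup, it leaves some product $\prod_{i\in T}q_i$ invariant, where $T$ is not empty, say $1\in T$. Consider the $\Gamma$-symmetric vertex $O=\prod_{i\in T}{:}q_i^{n_i}{:}$ with odd $n_i$, the colons denoting Wick ordering. Label its $N=\sum_in_i$ legs by $e$, with frequencies $\omega_e$. Then
\[
O=\prod_e\frac{1}{2\omega_e}\sum_{\sigma_e=\pm1}M_\sigma,\qquad
M_\sigma={:}\prod_ea_e^{\sigma_e}{:}\,.
\]
Since $\langle a_i^+a_i^+\rangle=\langle a_i^-a_i^-\rangle=0$, the polynomial $M_\sigma$ obeys (\ref{Mdot}) with $\Omega=\sum_e\sigma_e\omega_e$. This is nonzero because the $n_i$ are odd. Rules I and II and $\langle a_i^\pm q_i\rangle=1/2$ now give
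\[
W(M_\sigma,O)=\frac1\Omega\sum_i\left\langle\frac{\partial M_\sigma}{\partial\dot q_i}\frac{\partial O}{\partial q_i}\right\rangle
=2^{1-N}\prod_in_i!\;\frac{\sum_e\sigma_e}{\Omega}.
\]
The ordinary value of $W(O,O)$ is $\prod_in_i!\prod_e(2\omega_e)^{-1}\cdot2/\sum_e\omega_e$. Agreement with it requires
\begin{equation}
2^{-N}\sum_{\sigma}\frac{\sum_e\sigma_e}{\sum_e\sigma_e\omega_e}=\frac{1}{\sum_e\omega_e}.
\label{cond}
\end{equation}

Let $n_1\to\infty$ with the other $n_i$ fixed. The right-hand side tends to zero. Each ratio on the left has the form $(s+s')/(s\omega_1+r)$, where $s$ is the odd sum of the signs of the legs $q_1$, and $(s',r)$ runs through a fixed finite set. These ratios are uniformly bounded, and tend to $1/\omega_1$ for $|s|\to\infty$. Since the fraction of sign choices with $|s|$ below any fixed bound tends to zero, the left-hand side tends to $1/\omega_1$. Thus (\ref{cond}) fails for large $n_1$, and (C) is proved.

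\section{Summary}

We have shown that three one-dimensional rules, imposed on complete Wick sums, determine the perturbation expansion for arbitrary local interactions of an oscillator. The result is finite and invariant to all orders under all local transformations, including those which depend on velocities and higher derivatives. For the vertices of Ref.~\cite{KC3} it coincides with dimensional regularization. The symmetry of the potential is essential: every asymmetric potential has an anomaly, whose leading term is (\ref{eps}) and whose compensating Jacobian is (\ref{AJ}).

We close with a remark on the scope of these results. They concern formal power series and Wick sums, and by (\ref{contra}) the rules cannot be extended to all single diagrams. For several coordinates, the invariant prescription contains the denominators $\Omega$ of Eq.~(\ref{Mdot}), so it is not local in the sense of Sec.~\ref{invariance}. Commensurate frequencies, where these denominators can vanish, have not been treated here.

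\end{document}
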